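\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newtheorem{algo}{Algorithm}

\title{Efficient Edge Dominating Sets for Graphs without Long Holes or Long Claws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A set $M$ of edges of a graph $G$ is an {\em efficient edge dominating} ({\em e.e.d.}) set, or {\em dominating induced matching}, if each edge of $G$ intersects exactly one member of $M$. The EED problem is to decide whether such a set exists. Brandst\"adt, Leitert and Rautenbach solved it in linear time for dually chordal graphs and in polynomial time for AT-free and for weakly chordal graphs.

We extend the linear time bound to all graphs whose cycle space is generated by cycles of length at most four, and the polynomial time bound to all graphs without chordless cycles longer than any fixed $t$.

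We also solve EED in polynomial time for $F$-free graphs whenever each component of $F$ is a path or a subdivided claw. This proves a conjecture of Hertz, Lozin, Ries, Zamaraev and de Werra and determines the complexity of EED on every class defined by finitely many forbidden induced subgraphs. All algorithms find an e.e.d. set of minimum weight.
\end{abstract}

\section{Introduction and Basic Notions}

Efficient edge domination asks for a set of edges which is a packing and a covering at the same time. Let $G=(V,E)$ be a finite simple graph. A set $M \subseteq E$ is an {\em efficient edge dominating} ({\em e.e.d.}) set if each $e \in E$ intersects exactly one member of $M$. Deciding whether $G$ has an e.e.d. set is the EED problem, which is \NP-complete \cite{GSSH}. In the {\em weighted} EED problem, the edges have integer weights, and we have to find an e.e.d. set of minimum weight or report that there is none.

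Brandst\"adt, Leitert and Rautenbach \cite{BLR} showed that EED and its vertex version ED are solvable in linear time on dually chordal graphs; see also \cite{LMS}. By a reduction to Maximum Weight Independent Set (MWIS), they solved EED in polynomial time on AT-free, weakly chordal and interval-filament graphs. EED is also known to be linear on chordal \cite{LKT} and chordal bipartite graphs \cite{BHN}, and polynomial on hole-free graphs \cite{BHN}.

Much of the later work concerns forbidden induced subgraphs. Let $S_{i,j,k}$ be the tree with three leaves at distances $i$, $j$, $k$ from its vertex of degree three, and let $\cS$ be the class of graphs each of whose components is such a tree or a path. If a finite set $\cF$ of graphs has no member in $\cS$, then EED is \NP-complete on $\cF$-free graphs \cite{CKL}. Hertz, Lozin, Ries, Zamaraev and de Werra \cite[Conjecture~1]{HLRZW} conjectured that all other cases are polynomial. This has been verified for one forbidden graph at a time: for $S_{1,1,1}$ \cite{CKL}, $S_{1,2,3}$ \cite{KLP}, $S_{2,2,2}$ \cite{HLRZW}, $S_{1,2,4}$ \cite{BM124}, $S_{2,2,3}$ \cite{BM223}, $S_{1,1,5}$ \cite{BM115}, and for paths with up to ten vertices \cite{BMP10}. We prove the following for the weighted EED problem:
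\begin{enumerate}[$(i)$]
\item it is solvable in linear time on a class which contains all dually chordal graphs and all hole-free graphs (Theorem~\ref{thm:linear}),
\item for every fixed $t$, it is solvable in polynomial time on graphs without chordless cycles of length more than $t$ (Theorem~\ref{thm:main}), and
\item for every fixed $F \in \cS$, it is solvable in polynomial time on $F$-free graphs, so the conjecture is true (Theorem~\ref{thm:main} and Corollary~\ref{cor:dichotomy}).
\end{enumerate}

The reduction of \cite{BLR} computes a maximum weight induced matching. That problem is \NP-hard already on line graphs \cite{KR}, so a different method is needed for $(iii)$. We use divide and conquer, starting from a decomposition theorem of Bourneuf, Masa\v{r}\'{\i}kov\'a, Nadara and Pilipczuk \cite{BMNP}. The closest methods are the MWIS algorithms for graphs that exclude both a member of $\cS$ and a large biclique \cite{ACDPR,CR}. In particular, Chudnovsky and Rz\k{a}\.{z}ewski \cite{CR}, building on Hajebi and Spirkl \cite{HS}, separate the neighborhoods occurring in \cite{BMNP} from each other by hitting initial segments of chordless paths, as we do here. Repeatedly deleting short paths between previously chosen vertices is also the strategy in the splitter game of \cite{GKS}.

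Our graphs may contain arbitrarily large bicliques. The new point is that guessing which of a few vertices are covered by $M$ destroys all 4-cycles through these vertices. Hence the sets examined in successive guesses span a sparse graph, however dense $G$ is. This bounds the number of guesses needed to split $G$ by a constant.

\section{Further Basic Notions}

\subsection{Graphs}

We write $n$ and $m$ for the numbers of vertices and edges of $G$. For $X \subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X \cup N(X)$. We identify components with their vertex sets. Two disjoint vertex sets {\em touch} if an edge joins them. A {\em $4$-cycle} may have chords. A {\em hole} is a chordless cycle of length at least five. A graph is {\em $\cF$-free} if it has no induced subgraph isomorphic to a member of $\cF$. The disjoint union of $t$ copies of $F$ is denoted by $tF$.

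A graph is {\em dually chordal} if its vertices can be ordered $v_1,\ldots,v_n$ so that, in each graph $G_i=G[\{v_i,\ldots,v_n\}]$, some $u \in N[v_i]$ satisfies $N[x] \subseteq N[u]$ for all $x \in N[v_i]$. Such a vertex $u$ is a {\em maximum neighbor} of $v_i$.

We call $G$ {\em reduced} if its triangles are pairwise vertex-disjoint. For a vertex set $X$ in a reduced graph, $\overline{X}$ is the union of $X$ and all triangles meeting $X$. Every triangle is then contained in $\overline{X}$ or disjoint from it.

The following is known as the Gy\'arf\'as path argument.

\begin{theorem}[\cite{BLMPTL}, see {\cite[Theorem 1]{BMNP}}]\label{thm:gyarfas}
In every graph $G$, one can find in polynomial time a chordless path $P$ such that every component of $G-N[V(P)]$ has at most $n/2$ vertices.
\end{theorem}

\subsection{Extended strip decompositions}

An {\em extended strip decomposition} \cite{CS} of $G$ consists of a simple graph $H$, whose vertices we call {\em nodes}, and a partition of $V(G)$ into possibly empty sets $\eta(o)$, one for each node, edge and triangle $o$ of $H$. Each edge $xy$ of $H$ also has two {\em interfaces} $\eta(xy,x),\eta(xy,y) \subseteq \eta(xy)$. Let $\Gamma(x)$ be the union of the interfaces $\eta(xy,x)$ over all neighbors $y$ of $x$. There are two requirements. First, for distinct edges $xy$ and $xz$, all vertices of $\eta(xy,x)$ are adjacent to all vertices of $\eta(xz,x)$. Second, every edge of $G$ between two different sets $\eta(o)$
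\begin{enumerate}[$(a)$]
\item has both ends in $\eta(x) \cup \Gamma(x)$ for some node $x$, or
\item joins $\eta(xyz)$ to $\eta(xy,x) \cap \eta(xy,y)$ for some triangle $xyz$ of $H$.
\end{enumerate}
We need the following part of the main result of \cite{BMNP}, for unit weights.

\begin{theorem}[{\cite[Theorem 3]{BMNP}}]\label{thm:esd}
Given an $S_{t,t,t}$-free graph $G$, one can find in polynomial time a set $X$ of at most $3t+11$ vertices and an extended strip decomposition of $G-N[X]$ in which all interfaces are nonempty, and each of the sets $\eta(x)$, $\eta(xyz)$ and $\eta(x) \cup \eta(xy) \cup \eta(y)$ has at most $n/2$ vertices.
\end{theorem}

\section{Efficient Edge Domination in General}

As in \cite{CKL,HLRZW}, we color vertices black and white. A coloring is {\em feasible} if no two white vertices are adjacent and every black vertex has exactly one black neighbor. Taking the edges with two black ends gives a bijection between feasible colorings and e.e.d. sets. The {\em weight} of a coloring is the total weight of these edges.

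An {\em instance} is an edge-weighted graph in which each vertex has a possibly empty list of allowed colors. A {\em solution} is a feasible coloring that respects the lists. The {\em value} of the instance is the minimum weight of a solution, or $\infty$ if there is none. If we can compute values, then we can find an optimal solution by fixing the colors one at a time. The next two lemmas are standard (see e.g. \cite{HLRZW}).

\begin{lemma}\label{lem:basic}
Every feasible coloring has the following properties.
\begin{enumerate}[$(i)$]
\item Each triangle has exactly one white vertex.
\item The colors alternate along each $4$-cycle.
\item If two triangles share exactly one vertex, it is white. If they share exactly two vertices, their other two vertices are white.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex with two black neighbors is white. So each cycle has a white vertex, and its neighbors are black. This gives $(i)$ and $(ii)$. By $(i)$, the common vertex of two otherwise disjoint triangles has two black neighbors. For triangles $abc$ and $bcd$, the adjacent vertices $b$ and $c$ have the same color by $(ii)$. So they are black, and $a$ and $d$ are white.
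\qed
\end{proof}

Let $R \subseteq V$, and let $\varphi$ be a solution of the instance restricted to $G[R]$. To {\em remove} $(R,\varphi)$ means to delete the color $\varphi(u)$ from the list of $v$ for every edge $uv$ with $u \in R$ and $v \notin R$, and then to delete $R$.

\begin{lemma}\label{lem:remove}
A coloring of $G$ that extends $\varphi$ is a solution if and only if its restriction to $G-R$ is a solution of the instance obtained by removing $(R,\varphi)$. In this case, the two weights differ by the weight of $\varphi$.
\end{lemma}

\begin{proof}
Each black vertex of $R$ has a black neighbor in $R$. So in a solution extending $\varphi$, the ends of every edge leaving $R$ have different colors. The new lists express exactly this, and under this condition the edges leaving $R$ affect neither feasibility nor weight.
\qed
\end{proof}

We now introduce the decomposition along which we recurse.

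\begin{definition}
A {\em frame} of a graph $G$ consists of a possibly empty set $\cT$ of disjoint triangles and a partition $\cL$ of their union $V(\cT)$ into {\em links}. Each link consists of one vertex or of two vertices from different triangles. The components of $G-V(\cT)$ are the {\em pieces}. We require that
\begin{enumerate}[$(i)$]
\item the ends of every edge between different triangles of $\cT$ form a link, and
\item for every piece $D$, the set $N(D)$ is empty, or contained in a triangle of $\cT$, or contained in a link.
\end{enumerate}
\end{definition}

Suppose that each triangle of $\cT$ is contained in a set $U \subseteq V$ or disjoint from it. Then the triangles of $\cT$ in $U$ and the nonempty intersections of the links with $U$ form a frame of $G[U]$. Every piece of this {\em restriction} is contained in an old piece.

The matching gadget in the next proof is an adaptation of the one used for MWIS in \cite{CPPT}. Matchings covering prescribed vertices were used for EED in \cite{HLRZW}.

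\begin{lemma}\label{lem:combine}
Let $\kappa$ be fixed. Suppose we are given an instance on $G$, a set $Z$ of at most $\kappa$ vertices, and a frame of $G-Z$. In polynomial time, we can construct for each piece $D$ at most $8 \cdot 3^{\kappa}$ instances on graphs $G[D \cup A]$ with $A \subseteq Z$, from whose values the value of the given instance can be computed in polynomial time.
\end{lemma}

\begin{proof}
For a piece $D$, let $\partial D=N(D) \setminus Z$. Then $|\partial D| \le 3$. For every coloring $\varphi$ of $Z \cup \partial D$ and every set $A \subseteq Z$ of black vertices, define an instance $I(D,\varphi,A)$ on $G[D \cup A]$ as follows. The vertices of $A$ must be black. Each $v \in D$ loses from its list the color $\varphi(u)$ of each of its neighbors $u \notin D \cup A$. These are the required instances.

A {\em guess} consists of two things. The first is a coloring of $Z$ which respects the lists, has no adjacent white vertices, and gives each black vertex at most one black neighbor in $Z$. The second assigns to a piece each black vertex of $Z$ that has no black neighbor in $Z$. Let $A_D$ be the set of vertices assigned to $D$. There are at most $(n+2)^{\kappa}$ guesses.

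Fix a guess. Choose a set $Y$ consisting of one vertex from each triangle of $\cT$. Extend the coloring of $Z$ to a coloring $\varphi_Y$ of $Z \cup V(\cT)$ by making $Y$ white and $V(\cT) \setminus Y$ black. Call $Y$ {\em valid} if $\varphi_Y$ respects the lists and gives different colors to the ends of each edge that joins a triangle of $\cT$ to $Z$ or to another triangle of $\cT$. The {\em cost} of a valid $Y$ is the weight of $\varphi_Y$ plus the sum of the values of $I(D,\varphi_Y,A_D)$ over all pieces $D$. An invalid $Y$ has cost $\infty$.

If $Y$ has finite cost, then $\varphi_Y$ and optimal solutions of the instances $I(D,\varphi_Y,A_D)$ together form a solution whose weight is this cost. Indeed, the triangles of $\cT$, the sets $D \cup A_D$ and the rest of $Z$ partition $V$. Each part is colored feasibly, and every edge between two parts has ends of different colors. Conversely, consider any solution. By Lemma~\ref{lem:basic}$(i)$, each black vertex of $V(\cT)$ has its black neighbor in its own triangle. So each black vertex of $Z$ has its black neighbor in $Z$ or in a piece. The solution therefore determines a guess and a valid $Y$, and it restricts to solutions of all $I(D,\varphi_Y,A_D)$. Its weight is at least the cost of $Y$. It remains to minimize the cost for a fixed guess.

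By the definition of a frame, each term of the cost and each validity condition is constant, or depends only on the white vertex of one triangle, or depends only on $Y \cap \ell$ for one link $\ell$. Charge the terms of the second kind to the link containing that white vertex. The cost then takes the form
\[
g_0+\sum_{\ell \in \cL} g_\ell(Y \cap \ell),
\]
where $g_0$ and the values of the functions $g_\ell$ are known integers or $\infty$. To find a minimizing $Y$, we may replace $\infty$ by an integer larger than twice the sum of the absolute values of all finite entries.

Construct a multigraph with vertex set $\cT \cup \cL$. For each vertex $u$ lying in the triangle $T \in \cT$ and the link $\ell$, add an edge $T\ell$ of weight $g_\ell(\{u\})-g_\ell(\emptyset)$, which stands for $Y \cap \ell=\{u\}$. For each link $\ell$ meeting two triangles $T,T' \in \cT$, add an edge $TT'$ of weight $g_\ell(\ell)-g_\ell(\emptyset)$, which stands for $Y \cap \ell=\ell$. The edges belonging to one link pairwise intersect. Hence the sets $Y$ correspond bijectively to the matchings that cover $\cT$, and cost and weight differ by a constant. A minimum weight matching covering a prescribed set can be found in polynomial time \cite{Edmonds}.
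\qed
\end{proof}

\section{Efficient Edge Domination in Linear Time}

In this section we regard cycles as edge sets and add them modulo 2. A cycle is {\em short} if it is a triangle or a 4-cycle.

\begin{proposition}\label{prop:short}
In a hole-free graph and in a dually chordal graph, every cycle is a sum of short cycles.
\end{proposition}

\begin{proof}
Splitting along chords shows that every cycle is a sum of chordless cycles. This settles the hole-free case. For a dually chordal graph, we use downward induction on $i$. Consider a cycle of $G_i$ through $v=v_i$, with edges $va$ and $vb$, and let $u$ be a maximum neighbor of $v$. If $u=v$, then $v$ is adjacent to all other vertices of its component of $G_i$, and the cycle is a sum of triangles through $v$. Otherwise, add the triangles $vux$ for $x \in \{a,b\} \setminus \{u\}$. The result is an edge set of $G_{i+1}$ in which all degrees are even, that is, a sum of cycles of $G_{i+1}$.
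\qed
\end{proof}

A {\em block} is a maximal 2-connected subgraph or a bridge. A coloring of a block $B$ is {\em admissible} if it has no adjacent white vertices and each black vertex has at most one black neighbor in $B$.

\begin{lemma}\label{lem:block}
If every cycle of $G$ is a sum of short cycles, then each block $B$ has at most three admissible colorings, and they can be listed in time $O(|E(B)|)$.
\end{lemma}

\begin{proof}
Fix an edge $e$ of $B$ and one of the three colorings of its ends in which they are not both white. Apply the following rules within $B$ as long as possible. They hold in every admissible coloring.
\begin{enumerate}[(R1)]
\item The neighbors of a white vertex are black.
\item A vertex with two black neighbors is white.
\item If $a$ and $b$ are adjacent and black, then all vertices of $N(\{a,b\})$ are white.
\end{enumerate}
Reject if a vertex receives both colors. With a counter of black neighbors at each vertex, every adjacency list is scanned a bounded number of times.

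Suppose we do not reject, and let $E'$ be the set of edges of $B$ with both ends colored. Consider a short cycle with an edge $ab \in E'$. If $a$ and $b$ are black, (R3) colors the whole cycle. If $a$ is white, (R1) and (R2) do. Thus each short cycle is contained in $E'$ or disjoint from it.

Any edge $f \ne e$ of $B$ lies on a cycle $K$ through $e$. Write $K$ as a sum of short cycles. Then $K \cap E'$ is the sum of those summands that lie in $E'$, so all its degrees are even. As it is a nonempty subset of the cycle $K$, it equals $K$, and $f \in E'$. Hence all of $B$ is colored. The coloring is admissible by (R1) and (R2).
\qed
\end{proof}

\begin{theorem}\label{thm:linear}
The weighted EED problem is solvable with $O(n+m)$ operations on graphs in which every cycle is a sum of short cycles. In particular, this holds for dually chordal graphs and for hole-free graphs.
\end{theorem}

\begin{proof}
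We may assume that $G$ is connected. Root its tree of blocks at a vertex $r$. For a vertex $v$, consider the graph formed by $v$ and all blocks below $v$, and those of its colorings that are feasible except that $v$ may be black without a black neighbor. Say that $v$ has type 0 if it is white, type 1 if it is black without a black neighbor, and type 2 otherwise. Let $a_i(v)$ be the minimum weight of such a coloring in which $v$ has type $i$. For a block $B$ with top vertex $v$, define $a_i(B)$ in the same way, using only $B$ and the blocks below its other vertices.

We compute these numbers bottom-up. To obtain $a_i(B)$, try the admissible colorings of $B$ in which $v$ has type $i$. To the weight of each one add, for every vertex $u \ne v$ of $B$, the number $a_0(u)$ if $u$ is white, $a_1(u)$ if $u$ is black and has a black neighbor in $B$, and $a_2(u)$ otherwise. Take the minimum. To obtain $(a_0(v),a_1(v),a_2(v))$, start with $(a_0,a_1,a_2)=(0,0,\infty)$, and for each block $B$ with top vertex $v$ replace this triple by
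\[
\bigl(a_0+a_0(B),\; a_1+a_1(B),\; \min\{a_2+a_1(B),\,a_1+a_2(B)\}\bigr).
\]
The optimum is $\min\{a_0(r),a_2(r)\}$, and an optimal coloring is found by retracing the choices. By Lemma~\ref{lem:block}, the total work is linear. The last sentence of the theorem follows from Proposition~\ref{prop:short}.
\qed
\end{proof}

\section{Efficient Edge Domination in Graphs without Long Holes or Long Claws}

Fix $t \ge 3$. Let $\cG_t$ be the union of two classes: the $tS_{t,t,t}$-free graphs, and the graphs without chordless cycles of length more than $t$. It is closed under taking induced subgraphs. Put $b=3t^2+t+18$.

\subsection{Frames after deleting few neighborhoods}

\begin{lemma}\label{lem:frame}
Given a reduced graph $G \in \cG_t$, one can find in polynomial time a set $X$ of at most $b$ vertices and a frame of $G-N[X]$ whose pieces have at most $n/2$ vertices.
\end{lemma}

\begin{proof}
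Call a set {\em large} if it has more than $n/2$ vertices. We test by enumeration whether $G$ is $tS_{t,t,t}$-free.

\smallskip\noindent
{\em Case 1: $G$ is not $tS_{t,t,t}$-free.} Then $G$ has no chordless cycle of length more than $t$, and we use a known argument (cf.\ \cite{CPPT}). Take the path from Theorem~\ref{thm:gyarfas}, and let $v_1,\ldots,v_r$ be its shortest initial segment such that $G-N[\{v_1,\ldots,v_r\}]$ has no large component. Let $X$ consist of the last $\min\{r,t\}$ vertices of this segment. We claim that $G-N[X]$ has no large component, so that the frame with $\cT=\emptyset$ will do.

Suppose that $C$ is a large component of $G-N[X]$. Then $r>t$. The graph $G-N[\{v_1,\ldots,v_{r-1}\}]$ has a large component $D$, and $v_r$ has a neighbor in $D$. The large sets $C$ and $D$ intersect, and $C \not\subseteq D$ by the choice of $r$. So there is a vertex $u \in C \cap N(D)$. It is not on the segment but has a neighbor on it, and its last such neighbor $v_i$ satisfies $i \le r-t$. The path $u,v_i,\ldots,v_r$ and a shortest path from $v_r$ to $u$ with all inner vertices in $D$ form a chordless cycle of length more than $t$, a contradiction.

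\smallskip\noindent
{\em Case 2: $G$ is $tS_{t,t,t}$-free.} As long as the current graph has an induced $S_{t,t,t}$, delete the closed neighborhood of its $3t+1$ vertices. This happens at most $t-1$ times. Then apply Theorem~\ref{thm:esd}. We obtain a set $X_0$ of at most $(t-1)(3t+1)+3t+11=b-8$ vertices and a decomposition $(H,\eta)$ of $G'=G-N[X_0]$ with nonempty interfaces, in which none of the sets listed in Theorem~\ref{thm:esd} is large.

Call a node $x$ of degree at least three a {\em branch node}. Vertices from three different interfaces at $x$ form a triangle, and a further vertex of $\Gamma(x)$ would be adjacent to two of them. As $G$ is reduced, $x$ has degree three and $\Gamma(x)$ is a triangle. Let $\cT$ be the set of these triangles. Since $H$ is simple, distinct branch nodes give distinct, and hence disjoint, triangles.

Partition $E(H)$ into {\em chains}, putting the two edges at each node of degree two into the same chain. A chain $P$ is a path or cycle $x_0,x_1,\ldots,x_r$ in which $x_1,\ldots,x_{r-1}$ have degree two in $H$. Let $U_P$ be the union of the sets $\eta(o)$, where $o$ is an edge of $P$, a non-branch node of $P$, or a triangle of $H$ containing a non-branch node of $P$. The sets $U_P$ are pairwise disjoint, since the non-branch nodes of a triangle lie on one chain.

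Each edge of $G'$ lies within one set $\eta(o)$, within one set $U_P$, or within $\eta(x) \cup \Gamma(x)$ for a branch node $x$. For edges of type $(a)$ this is immediate. An edge of type $(b)$ has an end in $\Gamma(x) \cap \Gamma(y)$. So $x$ and $y$ are not both branch nodes, and the edge lies within $U_P$ for the chain $P$ containing $xy$.

The nonempty sets $U_P \cap V(\cT)$ partition $V(\cT)$, and each has at most two vertices, one for each end of $P$. Take them as links, splitting such a set into single vertices if it lies within one triangle. By the previous paragraph, every edge between different triangles of $\cT$ forms a link. Moreover, a component $D$ of $G'-V(\cT)$ either lies in a set $U_P$ and has all its outside neighbors in $U_P \cap V(\cT)$, or it lies in one set $\eta(o)$ and has outside neighbors in at most one triangle. So we have a frame of $G'$. If no piece is large, take $X=X_0$.

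Suppose that a piece $D$ is large. Then $D \subseteq U_P$ for a chain $P=x_0,\ldots,x_r$. Put $\Gamma_i=\Gamma(x_i)$ if $x_i$ has degree at least two, and $\Gamma_i=\emptyset$ otherwise. Each nonempty $\Gamma_i$ is dominated by two vertices from different interfaces at $x_i$. The set $\Gamma_0 \cup \Gamma_r$ contains $N_{G'}(D)$, and the complement of $D$ is not large. So it suffices to find at most four sets $\Gamma_i$, including $\Gamma_0$ and $\Gamma_r$, whose deletion from $G'[D]$ leaves no large component. Adding their at most eight dominating vertices to $X_0$ then gives a set $X$ for which the frame with $\cT=\emptyset$ will do.

If $r \le 3$, take all $\Gamma_i$. The only remaining edges between different sets $\eta(o)$ are of type $(a)$ at nodes of degree one. So every remaining component lies in one of the sets listed in Theorem~\ref{thm:esd}.

If $r \ge 4$, then no triangle of $H$ contains a non-branch node of $P$. Put
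\[
D_i=D \cap \bigcup_{0 \le k<i}\bigl(\eta(x_k) \cup \eta(x_kx_{k+1})\bigr) \quad (0 \le i<r), \qquad D_r=D.
\]
Every edge between $D_i$ and $D \setminus D_i$ has an end in $\Gamma_0 \cup \Gamma_i$. Choose $j$ such that $D_{j+1}$ is large and $D_j$ is not, and delete $\Gamma_0$, $\Gamma_j$, $\Gamma_{j+1}$ and $\Gamma_r$. Every remaining component lies in $D_j$, in $D \setminus D_{j+1}$, or in $D_{j+1} \setminus D_j \subseteq \eta(x_j) \cup \eta(x_jx_{j+1}) \cup \eta(x_{j+1})$. None of these sets is large.
\qed
\end{proof}

\subsection{A Ramsey-type lemma}

The set $N[X]$ in Lemma~\ref{lem:frame} may be too big to serve as $Z$ in Lemma~\ref{lem:combine}. The next lemma will let us replace it by a bounded set together with a set of white vertices.

Let $x,a_1,\ldots,a_k,y$ be a chordless path with $k \ge 1$. We call the set $\{a_1,\ldots,a_{\min\{k,t\}}\}$ a {\em leg from $x$ to $y$}. The leg is {\em complete} if $k \le t$, and {\em truncated} otherwise.

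\begin{lemma}\label{lem:ramsey}
There are integers $p$ and $q$, depending only on $t$, with the following property. Let $x_1,\ldots,x_p$ be vertices of a graph $G$. For every nonadjacent pair $x_i,x_j$ with $i<j$, let $q$ legs from $x_i$ to $x_j$ be given. Call these legs and the sets $\{x_i\}$ {\em cells}. If the cells are pairwise disjoint and no $4$-cycle meets four different cells, then $G \notin \cG_t$.
\end{lemma}

\begin{proof}
Let $s=t(3t+1)$. By Ramsey's theorem, there is an $h$ such that every 2-coloring of the edges of $K_h$ has a monochromatic $K_s$. Put
\[
p=9th^4, \qquad d=t^4p^6+1, \qquad q=p^2+2d.
\]
We call $x_1,\ldots,x_p$ the {\em centers}.

A graph with $\nu$ vertices and no 4-cycle has at most $\nu^{3/2}$ edges \cite{KST}. In particular, at most $p^{3/2}$ pairs of centers are adjacent. Moreover,
\begin{equation}\label{eq:sparse}
\mbox{among any $\nu$ cells, at most $t^2\nu^{3/2}$ pairs touch.}
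\end{equation}
To see this, pick one vertex from each of these cells, uniformly and independently. The picked vertices span no 4-cycle, and each touching pair yields an edge with probability at least $1/t^2$.

Two centers have common neighbors in at most one leg, since otherwise a 4-cycle meets four cells. Discard the at most $p^2$ legs that contain a common neighbor of two centers. Each remaining leg touches at most $t$ centers. For each nonadjacent pair of centers, keep two disjoint groups of $d$ of its remaining legs. There are at most $p^2$ groups.

Select one leg from each group, uniformly and independently. By (\ref{eq:sparse}), the expected number of touching pairs of selected legs is at most
\[
t^2(p^2d)^{3/2}/d^2=t^2p^3/\sqrt{d}<1.
\]
So we can fix two legs for each nonadjacent pair of centers such that no two of the fixed legs touch.

Call a triple of centers {\em bad} if one of them touches a fixed leg of the other two. There are at most $2t\binom{p}{2} \le tp^2$ bad triples. In a uniformly random set of $h$ centers, the expected number of adjacent pairs and bad triples is at most
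\[
p^{3/2}(h/p)^2+tp^2(h/p)^3=h^2/\sqrt{p}+th^3/p<1.
\]
So some $h$ centers are pairwise nonadjacent and contain no bad triple. By the choice of $h$, they include centers $y_1,\ldots,y_s$, listed in their original order, for which one of the following two cases holds.

\smallskip\noindent
{\em Case 1: Every pair $y_i,y_j$ has a complete fixed leg.} The $y_i$ and one such leg for each pair induce a subdivision of $K_s$ in which every edge is subdivided. Hence every subgraph of $K_s$ has a subdivision that is induced in $G$. Since $K_s$ contains $tS_{t,t,t}$ and a cycle of length $t+1$, the graph $G$ has both an induced $tS_{t,t,t}$ and a chordless cycle of length more than $t$.

\smallskip\noindent
{\em Case 2: Both fixed legs of every pair $y_i,y_j$ are truncated.} For each $i \le t$, take $y_i$ and one fixed leg from $y_i$ to each of $y_{t+1}$, $y_{t+2}$ and $y_{t+3}$. These vertices induce $tS_{t,t,t}$.

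Now let $y_1,a_1,a_2,\ldots$ and $y_1,a'_1,a'_2,\ldots$ be the chordless paths that define the two fixed legs from $y_1$ to $y_2$, each indexed up to and including $y_2$. As both end in $y_2$, some $a_i$ is adjacent to some $a'_j$. Choose such $i,j \ge 1$ with $i+j$ minimum. The sets $\{a_1,\ldots,a_i\}$ and $\{a'_1,\ldots,a'_j\}$ are disjoint. Indeed, $a_1 \ne a'_1$, so a common vertex and its predecessor on one of the paths would be an adjacent pair with a smaller sum. By minimality, $a_ia'_j$ is the only edge between the two sets. Thus $y_1,a_1,\ldots,a_i,a'_j,\ldots,a'_1$ is a chordless cycle. The two legs do not touch, so $\max\{i,j\}>t$, and the cycle has length more than $t$.
\qed
\end{proof}

\subsection{The algorithm}

Let $G \in \cG_t$ be reduced. The following procedure maintains two vertex sets $Z$ and $W$, which may overlap. At each moment, $C$ denotes the component of $G-(Z \cup W)$ with more than $n/2$ vertices, and $C=\emptyset$ if there is none. The sets $Z$ and $W$ only grow, so $C$ only shrinks.

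To {\em probe} a set $Q \subseteq C$, we branch over all $2^{|Q|}$ colorings of $Q$. In each branch we add $Q$ to $Z$. Then, for each $v \in Q$ and each 4-cycle of $G$ through $v$, we extend the color of $v$ alternately around this cycle and add its two white vertices to $W$. We do not check these colors for consistency.

\begin{algo}\label{algo:probe}\normalfont\ \\\nopagebreak
\textbf{Input:} A reduced graph $G \in \cG_t$.\\
\textbf{Output:} One pair $(Z,W)$ for each branch.
\begin{enumerate}[(1)]
\item Set $Z:=\emptyset$ and $W:=\emptyset$. Whenever $C=\emptyset$, go to line (4).
\item \textbf{For} $i:=1$ \textbf{To} $p$
\begin{enumerate}
\item[] Set $C_i:=C$. Apply Lemma~\ref{lem:frame} to $G[C_i]$ to obtain a set $X_i \subseteq C_i$ and a frame $\Phi_i$ of $G[C_i \setminus N[X_i]]$. Probe $X_i$.
\end{enumerate}
\item \textbf{For All} $i<j$ and all nonadjacent $x \in X_i$, $y \in X_j$, repeat $q$ times:
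\begin{enumerate}
\item[] If both $x$ and $y$ have a neighbor in $C$, find a shortest path from $x$ to $y$ with all inner vertices in $C$, and probe its leg.
\end{enumerate}
\item Output $(Z,W)$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:probe}
There is a constant $\kappa$, depending only on $t$, such that Algorithm~\ref{algo:probe} runs in polynomial time, outputs at most $\kappa$ pairs, and has the following properties.
\begin{enumerate}[$(i)$]
\item For every feasible coloring of $G$, there is an output pair $(Z,W)$ in which all vertices of $W$ are white.
\item For every output pair, $|\overline{Z}| \le \kappa$, and one can find in polynomial time a frame of $G-(\overline{Z} \cup \overline{W})$ whose pieces have at most $n/2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Each branch probes at most $\rho=p+p^2b^2q$ sets, each of size at most $b$. So there are at most $2^{b\rho}$ branches, each takes polynomial time, and $|\overline{Z}| \le 3b\rho$. Put $\kappa=\max\{2^{b\rho},3b\rho\}$. Property $(i)$ follows from Lemma~\ref{lem:basic}$(ii)$ by following the branch that agrees with the given coloring at each probe.

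For $(ii)$, fix a branch. Its probed sets are pairwise disjoint, and
\begin{equation}\label{eq:rainbow}
\mbox{no 4-cycle meets four different probed sets.}
\end{equation}
Indeed, after the first probe that meets a 4-cycle, two vertices of the cycle belong to $W$. Later probes avoid $W$, so at most two of them meet the cycle.

We claim that the final set $C$ is empty or disjoint from $N[X_i]$ for some $i$. Suppose not. Since $X_i \subseteq Z$, each $X_i$ then contains a vertex $x_i$ with a neighbor in the final set $C$, and hence in all earlier sets $C$. So line (3) has probed $q$ legs from $x_i$ to $x_j$ for every nonadjacent pair $x_i,x_j$ with $i<j$. These legs and the sets $\{x_i\}$ lie in pairwise different probed sets. By (\ref{eq:rainbow}) and Lemma~\ref{lem:ramsey}, $G \notin \cG_t$. This contradiction proves the claim.

Let $U=C \setminus (\overline{Z} \cup \overline{W})$. This set is a union of components of $G-(\overline{Z} \cup \overline{W})$, and all other components have at most $n/2$ vertices. If $U=\emptyset$, take the frame with $\cT=\emptyset$. Otherwise, $U \subseteq C_i \setminus N[X_i]$ for some $i$. A triangle meeting $U$ is disjoint from $\overline{Z} \cup \overline{W}$ and therefore contained in $U$. So $\Phi_i$ restricts to a frame of $G[U]$, whose pieces have at most $|C_i|/2 \le n/2$ vertices. Add the other components as pieces.
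\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $t \ge 3$, the weighted EED problem is solvable in polynomial time on graphs without chordless cycles of length more than $t$, and on $tS_{t,t,t}$-free graphs.
\end{theorem}

\begin{proof}
We compute the value of an instance on a graph $G \in \cG_t$ recursively. As long as two triangles intersect, Lemma~\ref{lem:basic}$(iii)$ gives a vertex which is white in every solution. If its list does not allow this, return $\infty$. Otherwise remove it as a white vertex, by Lemma~\ref{lem:remove}. So we may assume that $G$ is reduced. If $n \le 6\kappa$, try all colorings.

Otherwise, run Algorithm~\ref{algo:probe}. By Lemma~\ref{lem:probe}$(i)$, it suffices to compute, for each output pair $(Z,W)$, the minimum weight of a solution in which $W$ is white. Let $\varphi$ color $W$ white and $\overline{W} \setminus W$ black. By Lemma~\ref{lem:basic}$(i)$, any such solution agrees with $\varphi$ on $\overline{W}$, and each vertex of $\overline{W} \setminus W$ has its black neighbor in $\overline{W}$. So we may discard the pair unless $\varphi$ is a solution on $G[\overline{W}]$. If it is, remove $(\overline{W},\varphi)$. Apply Lemma~\ref{lem:combine} to the resulting instance, with the set $\overline{Z} \setminus \overline{W}$ and the frame from Lemma~\ref{lem:probe}$(ii)$. The graphs of the new instances are induced subgraphs of $G$, so their values can be computed recursively. Add the weight of $\varphi$ to the result, and return the minimum over all pairs that were not discarded, or $\infty$ if there is none. This is correct by Lemmas~\ref{lem:remove} and~\ref{lem:combine}.

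A new instance belonging to a piece $D$ is nonempty, and its number of vertices is at most
\[
|D|+\kappa \le \min\{2n/3,\,(\kappa+1)|D|\}.
\]
The pieces of one frame are disjoint, and there are at most $\kappa$ pairs. So all new instances together have at most $\lambda n$ vertices, where $\lambda=8 \cdot 3^{\kappa}\kappa(\kappa+1)$. The recursion therefore has depth at most $\log_{3/2}n$, and there are at most $\lambda^jn$ calls at depth $j$. The total number of calls is $O(n^{1+\log_{3/2}\lambda})$, and each takes polynomial time apart from its recursive calls.
\qed
\end{proof}

AT-free graphs have no chordless cycles of length more than five, and weakly chordal graphs have none of length more than four. So Theorem~\ref{thm:main} contains the polynomial time results of \cite{BLR} for EED on these two classes. It also completes the classification for finitely many forbidden induced subgraphs:

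\begin{corollary}\label{cor:dichotomy}
Let $\cF$ be a finite set of graphs. If $\cF$ contains a graph from $\cS$, then the weighted EED problem is solvable in polynomial time on $\cF$-free graphs. Otherwise, EED is \NP-complete on $\cF$-free graphs.
\end{corollary}

\begin{proof}
Every $F \in \cS$ is an induced subgraph of $tS_{t,t,t}$ for $t=\max\{3,|V(F)|\}$. So the first statement follows from Theorem~\ref{thm:main}. The second is due to Cardoso, Korpelainen and Lozin \cite{CKL}.
\qed
\end{proof}

\section{Conclusion}

The table compares our results for EED with the earlier ones known to us; pol.\ stands for polynomial time, and $P_{10}$ is the path with ten vertices.

\begin{center}
\small
\begin{tabular}{|l||p{5.4cm}|l|}
\hline
class & earlier & here \\
\hline\hline
dually chordal & linear \cite{BLR} & linear \\
\hline
hole-free & pol.\ \cite{BHN} & linear \\
\hline
no hole longer than $t$ & pol.\ for $t=4$ \cite{BHN} & pol.\ for all $t$ \\
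\hline
$F$-free, $F \in \cS$ & pol.\ for $S_{1,2,4}$, $S_{2,2,3}$, $S_{1,1,5}$, $P_{10}$ \cite{BM124,BM223,BM115,BMP10} & pol.\ for all $F$ \\
\hline
\end{tabular}
\end{center}

The results concern the edge problem only. Unless $\mathbb{P}=\NP$, neither Theorem~\ref{thm:linear} nor Theorem~\ref{thm:main} holds for ED, which is \NP-complete on chordal graphs \cite{YL}. The exponent in Theorem~\ref{thm:main} grows very quickly with $t$, so the algorithm does not improve the running times known for particular small classes. We leave open whether time $f(t) \cdot n^{O(1)}$ is possible.

\end{document}
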